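\documentclass{article}
\title{Exact asymptotics for the multivariate Central Limit Theorem in Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\RequirePackage{mathtools,amsmath,amsfonts,amssymb,amsthm}
\RequirePackage{hyperref}
\hypersetup{pdfborder={0 0 0}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cell}{\mathcal{P}}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit of $\sqrt n$ times the Wasserstein distance of order $p$ between a normalized sum of $n$ i.i.d.\ random vectors and the Gaussian measure. The result holds in every dimension, for every $p\geq 1$ and for every law with a moment of order $p+2$, be it lattice, non-lattice or of mixed type. For $p>1$ we also find the necessary and sufficient tail condition for the rate $n^{-1/2}$, and give an asymptotic formula whenever this rate holds. It follows that the constant conjectured by Bonis is correct for $p=2$, and is too large for all other $p$ unless the third moment tensor has rank at most one.
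\end{abstract}

\section{Introduction and main result}

Let $X,X_1,X_2,\dots$ be independent random vectors in $\RR^d$ with a common law $\mu$, which is centered and has identity covariance matrix. We write $\mu_n$ for the law of $S_n=n^{-1/2}\sum_{i=1}^nX_i$, and $Z$ for a vector with the standard Gaussian law $\gamma$. This paper is about the first-order behaviour, as $n\to\infty$, of
\[
W_p(\mu_n,\gamma)=\inf\,\EE[|S_n-Z|^p]^{1/p},\qquad 1\leq p<\infty,
\]
where the infimum runs over all couplings and $|\cdot|$ is the Euclidean norm.

The order of magnitude is well understood. A moment of order $p+2$ gives $W_p(\mu_n,\gamma)=O(n^{-1/2})$, by Rio \cite{Rio1} and Bobkov \cite{Bobkov} on the line and by Bonis \cite{Bonis20} in $\RR^d$ for $p\geq2$. Recently Fang, Su, Wang and Wang \cite{FSWW} proved bounds such as $W_2(\mu_n,\gamma)\leq C(\EE|X|^4/n)^{1/2}$ with $C$ universal, whose dependence on the dimension is optimal in the worst case.

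Much less is known about the constant in front of $n^{-1/2}$. For $d=1$ and $\EE|X|^{p+2}<\infty$, Esseen \cite{Esseen} ($p=1$) and Rio \cite{Rio2} ($1<p\leq2$) showed that
\beq\label{eq:Rio}
\lim_{n\to\infty}\sqrt n\,W_p(\mu_n,\gamma)=\Big\|\frac{\EE[X^3]}{6}(Z^2-1)+U\Big\|_p .
\eeq
Here $U$ is independent of $Z$ and uniform on $[-\ell/2,\ell/2]$, where $\ell$ is the span of $\mu$, and $\ell=0$ for non-lattice laws. Bobkov \cite{Bobkov} treated $p>2$ under Cram\'er's condition, and Dedecker, Merlev\`ede and Rio \cite{DMR} extended (\ref{eq:Rio}) to other convex costs of subquadratic growth. In higher dimension, Davie \cite{Davie} studied Wasserstein distances between polynomial perturbations of Gaussian laws. His method applies to sums under Cram\'er's condition and extra moment assumptions, see also \cite{Zhang}. For lattice laws, Zhai \cite{Zhai} obtained a lower bound from the distance between $Z$ and the lattice.

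The work closest to ours is that of Bonis \cite{Bonis24}. Set
\[
M=\EE[X^{\otimes3}],\qquad v(x)=\tfrac16\,M(x^{\otimes2}-I_d).
\]
For $p\geq2$ and $\EE|X|^{p+2}<\infty$, he proved that
\beq\label{eq:Bonis}
\limsup_{n\to\infty}\sqrt n\,W_p(\mu_n,\gamma)\leq\|v(Z)\|_p+Cp\rho\sqrt d
\eeq
as soon as $\EE[(X_2-X_1)^{\otimes2}1_{|X_2-X_1|\leq\rho}]$ is positive definite, and that the last term can be dropped if $\mu$ has an absolutely continuous component. He conjectured that the bound is then asymptotically optimal when $M\neq0$. He left open the sharp result for lattice laws and for discrete non-lattice laws.

We answer these three questions. The arithmetic of $\mu$ enters through the closed subgroup $G$ of $\RR^d$ generated by the differences of points of the support of $\mu$. It splits as $G=V\oplus\Lambda$, where $V$ is a linear subspace and $\Lambda$ is a lattice of full rank in $V^\perp$. Let $U$ be independent of $Z$ and uniform on the Voronoi cell of $\Lambda$,
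\[
\{y\in V^\perp:|y|\leq|y-g|\text{ for all }g\in\Lambda\}.
\]
Thus $U=0$ if $G=\RR^d$, and $U$ is the variable in (\ref{eq:Rio}) if $d=1$.

\begin{corollary}\label{cor:main}
Let $p\geq1$ and suppose that $\EE|X|^{p+2}<\infty$. Then $\sqrt n\,W_p(\mu_n,\gamma)$ converges. Its limit $\kappa_p$, given by (\ref{eq:kappa}) below, depends only on $p$, $M$ and $G$, and has the following properties.
\begin{enumerate}
\item[(a)] $\|U\|_p\leq\kappa_p\leq\|v(Z)+U\|_p$.
\item[(b)] $\kappa_p=\|v(Z)+U\|_p$ if $p=2$, if $d=1$, or if $M=0$. In particular, for every law with a fourth moment,
\[
\lim_{n\to\infty}n\,W_2(\mu_n,\gamma)^2=\frac1{18}\sum_{i,j,k}M_{ijk}^2+\EE|U|^2 .
\]
\item[(c)] If $G=\RR^d$ and $p\neq2$, then $\kappa_p=\|v(Z)\|_p$ if and only if $M=c\,e^{\otimes3}$ for some $c\in\RR$ and some unit vector $e$.
\end{enumerate}
\end{corollary}

A law with an absolutely continuous component has $G=\RR^d$. So the conjecture of Bonis, read as an equality of constants, holds for $p=2$ and for tensors $M$ of rank one, and fails in every other case. Two independent centered exponential coordinates give a counterexample for all $p\neq2$. Discrete laws with $G=\RR^d$ have the same limit as smooth laws with the same third moments. Under the hypothesis of (\ref{eq:Bonis}) one has $|U|\leq\rho\sqrt d/2$, so (a) also removes the factor $p$ from that bound.

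Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main}, which goes beyond moment assumptions. For $p>1$, it states that the rate $n^{-1/2}$ holds if and only if $\PP(|X|>t)=O(t^{-p-2}\log t)$, and it gives the asymptotics in all these cases. To our knowledge this criterion is new even for $d=1$. Our results concern a fixed law in a fixed dimension and come with no rate for the remainder. They therefore do not replace the non-asymptotic inequalities of \cite{Bonis24,FSWW}, which also allow non-identically distributed summands.

Several of our tools are classical. The linearization of Wasserstein distances by negative Sobolev norms comes from \cite{OV,Ledoux,Peyre}, and we claim no priority for the first-order behaviour of $W_2$ in the smooth setting of \cite{Davie}. Smoothing by band-limited kernels is used as in \cite{BR,Bobkov}, the shift of contour goes back to \cite{Richter}, and the principle of a single large jump is surveyed in \cite{Nagaev}. The new ingredients are the variational problem (\ref{eq:kappa}), an exact coupling which realizes its competitors on a rescaled copy of $G$, and the way large jumps are absorbed by the Gaussian measure.

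\section{Notations}

Throughout, $h=n^{-1/2}$. The letter $C$ stands for constants which may depend on $\mu$, $p$ and on auxiliary objects fixed beforehand, but never on $n$ or on the point $x$ or $z$ under consideration. The symbols $O$ and $o$ are uniform in the same sense, and $n$ is always taken large enough. We write $\|Y\|_p=\EE[|Y|^p]^{1/p}$, and we extend the product $x\cdot y$ bilinearly to $\mathbb C^d$. Tensors carry the Hilbert--Schmidt product $\langle\cdot,\cdot\rangle$, and $(MA)_i=\sum_{j,k}M_{ijk}A_{jk}$.

Let $\varphi$ be the density of $Z$ and $\varphi_s$ that of $sZ$. We often use that, for fixed $\lambda>0$,
\beq\label{eq:gausstail}
\EE\big[(1+|Z|)^p1_{|Z|>\lambda\sqrt{\log n}-1}\big]\leq n^{-\lambda^2/2+o(1)} .
\eeq
The Hermite tensors are $H_k(x)=(-1)^k\nabla^k\varphi(x)/\varphi(x)=\EE[(x+iZ)^{\otimes k}]$. When $\EE|X|^3<\infty$, we set $Q=\frac16\langle M,H_3\rangle$. Then $\nabla Q=3v$, and Gaussian integration by parts gives, for smooth $\psi$ with a gradient of polynomial growth,
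\beq\label{eq:ipp}
\EE[v(Z)\cdot\nabla\psi(Z)]=\EE[Q(Z)\psi(Z)].
\eeq

The decomposition $G=V\oplus\Lambda$ is the structure theorem for closed subgroups of $\RR^d$. The lattice $\Lambda$ has full rank in $V^\perp$ because $G$ spans $\RR^d$. The quotient $\RR^d/G$ is a compact torus, whose characters are indexed by
\[
\Lambda^*=\{t\in V^\perp:t\cdot g\in2\pi\ZZ\text{ for all }g\in\Lambda\}=\{t\in\RR^d:|\EE e^{it\cdot X}|=1\}.
\]
Fix a basis of $\Lambda$, and let $\cell\subset V^\perp$ be the set of its linear combinations with coefficients in $[-1/2,1/2)$. Each $y\in\RR^d$ is congruent modulo $G$ to a unique $\{y\}\in\cell$.

Fix $x_0$ in the support of $\mu$. Then $S_n$ takes its values in $\Gamma_n=h(nx_0+G)$. Let $[x]$ be the unique point of $\Gamma_n$ with $x-[x]\in h\cell$, so that $|x-[x]|\leq Ch$. Let $m_n$ be the image of the Lebesgue measure under $x\mapsto[x]$. It is invariant under translations by $hG$ and, for $f\geq0$ and $R$ uniform on $\cell$,
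\beq\label{eq:haar}
\int f\,dm_n=\int f([x])\,dx,\qquad\EE\int f(x+hR)\,m_n(dx)=\int f(x)\,dx .
\eeq
If $G=\RR^d$, then $\cell=\{0\}$, $[x]=x$ and $m_n$ is the Lebesgue measure.

\section{Main Result}

Suppose that $\EE|X|^3<\infty$. We call a pair $(Z,Y)$ of random vectors, with $Z\sim\gamma$ and $Y$ integrable, \emph{admissible} if
\begin{itemize}
\item[(A1)] the class of $Y$ modulo $G$ is uniform on $\RR^d/G$ and independent of $Z$;
\item[(A2)] $\EE[Y\cdot\nabla\psi(Z)]=\EE[Q(Z)\psi(Z)]$ for all $\psi\in C_c^\infty(\RR^d)$.
\end{itemize}
By a cut-off argument, (A2) extends to smooth $\psi$ with bounded gradient, and to polynomials if $Y\in L^2$. Property (A1) is preserved when a function of $Z$ is added to $Y$. We define
\beq\label{eq:kappa}
\kappa_p=\inf\{\|Y\|_p:(Z,Y)\text{ admissible}\}.
\eeq
The contribution of the tails of $\mu$ is measured by
\[
\Theta_n(\lambda)=n\,\EE\big[(|X|-\lambda\sqrt{n\log n})_+^p\big],\qquad\lambda>0 .
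\]

\begin{theorem}\label{thm:main}
Let $\mu$ be a centered law on $\RR^d$ with identity covariance matrix.
\begin{enumerate}
\item[(i)] If $\EE|X|^3<\infty$, then $\sqrt n\,W_1(\mu_n,\gamma)\to\kappa_1$.
\item[(ii)] Let $p>1$. The sequence $\sqrt n\,W_p(\mu_n,\gamma)$ is bounded if and only if
\beq\label{eq:T}
\PP(|X|>t)=O(t^{-p-2}\log t)\quad\text{as }t\to\infty .
\eeq
In this case $\EE|X|^3<\infty$ and
\beq\label{eq:main}
n^{p/2}\,W_p(\mu_n,\gamma)^p=\kappa_p^p+\Theta_n(\sqrt p)+o(1).
\eeq
Moreover, $\sqrt n\,W_p(\mu_n,\gamma)\to\kappa_p$ if and only if (\ref{eq:T}) holds with $o$ in place of $O$.
\end{enumerate}
\end{theorem}

Let us deduce Corollary~\ref{cor:main}. The convergence is immediate, since a moment of order $p+2$ gives $\PP(|X|>t)=o(t^{-p-2})$.

For (a), note that $U$ is centered and uniform modulo $G$. By (\ref{eq:ipp}), the pair $(Z,v(Z)+U)$ is admissible. Conversely, under (A1) the distance from $Y$ to $G$ has the law of $|U|$, so $\|Y\|_p\geq\|U\|_p$. This proves (a), and also (b) when $M=0$.

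Let $p=2$, let $(Z,Y)$ be admissible with $Y\in L^2$, and put $w(Z)=\EE[Y\mid Z]$. Since $Y-w(Z)$ satisfies (A1), we have $\EE|Y|^2\geq\EE|w(Z)|^2+\EE|U|^2$. Taking $\psi=Q/3$ in (A2) and (\ref{eq:ipp}) gives $\EE[w(Z)\cdot v(Z)]=\EE|v(Z)|^2$. Hence $\EE|w(Z)|^2\geq\EE|v(Z)|^2=|M|^2/18$, as required.

Let $d=1$. Then (A2) means that $\EE[Y\mid Z]=v(Z)$, and Jensen's inequality concludes if $G=\RR$. If $G=\ell\ZZ$, we argue conditionally on $Z$. Let $I=v(Z)+[-\ell/2,\ell/2)$, and choose $c$ so that the convex function $y\mapsto|y|^p-cy$ takes the same value at both ends of $I$. Its values on $I$ are then no larger than its values outside $I$. The point $Y'\in I$ congruent to $Y$ thus satisfies $|Y'|^p-cY'\leq|Y|^p-cY$. By (A1), $Y'$ is uniform on $I$, so it has the same conditional mean as $Y$. Therefore $\|Y\|_p\geq\|Y'\|_p=\|v(Z)+U\|_p$, which completes (b).

For (c), suppose first that $M=c\,e^{\otimes3}$. Applying (A2) to functions of $e\cdot x$ gives $\EE[e\cdot Y\mid e\cdot Z]=e\cdot v(Z)=\pm|v(Z)|$, whence $\kappa_p=\|v(Z)\|_p$. Conversely, suppose that $\kappa_p=\|v(Z)\|_p$. Let $\chi$ be smooth with compact support in $\{v\neq0\}$, and let $w=(\partial_j\chi\,e_i-\partial_i\chi\,e_j)/\varphi$, where $(e_i)$ is the canonical basis. The field $\varphi w$ is divergence free and (A1) is void, so $(Z,v(Z)+\epsilon w(Z))$ is admissible for all $\epsilon\in\RR$. Differentiating its cost at $\epsilon=0$ yields
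\[
\int|v|^{p-2}(v_i\,\partial_j\chi-v_j\,\partial_i\chi)\,dx=0 .
\]
Thus $|v|^{p-2}v$ is curl free on $\{v\neq0\}$. Since $v$ is a gradient and $p\neq2$, we get $v_j\,\partial_i|v|^2=v_i\,\partial_j|v|^2$ for all $i,j$, and Lemma~\ref{lem:rank} gives $M=c\,e^{\otimes3}$.

Finally, we justify the bound on $U$ stated in the introduction. Under the hypothesis of (\ref{eq:Bonis}), $G$ contains a basis $g_1,\dots,g_d$ of $\RR^d$ with $|g_j|\leq\rho$. Given $y=\sum y_jg_j$, round the $y_j$ independently and without bias to neighbouring integers $k_j$. Then $\EE|y-\sum k_jg_j|^2\leq d\rho^2/4$, so every point lies within $\rho\sqrt d/2$ of $G$.

\begin{remark}
If $G=\RR^d$ and $p>1$, Jensen's inequality and the Hahn--Banach theorem identify $\kappa_p$ with a negative Sobolev norm of the first Edgeworth polynomial:
\[
\kappa_p=\sup\{\EE[Q(Z)\psi(Z)]:\psi\in C_c^\infty(\RR^d),\ \|\nabla\psi(Z)\|_{p/(p-1)}\leq1\}.
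\]
\end{remark}

\begin{remark}
If $p>1$ and $t^{p+2}\PP(|X|>t)/\log t\to\tau<\infty$, a direct computation shows that the right-hand side of (\ref{eq:main}) tends to $\kappa_p^p+\tau/(2p(p+1))$. For $p=1$ the third moment is used to define $M$, and we do not claim that it is necessary for the rate $n^{-1/2}$.
\end{remark}

\section{Limiting displacement approach}

Given a coupling of $S_n$ and $Z$, consider the rescaled displacement
\[
Y_n=(S_n-Z)/h .
\]
The constraint $S_n\in\Gamma_n$ forces (A1) on the limits of $(Z,Y_n)$, and the Edgeworth expansion forces (A2). In this section we turn this observation into the lower bounds of Theorem~\ref{thm:main}.

We will need to regularize admissible pairs. For $0<a<1$, let $s=\sqrt{1-a^2}$ and $Z_a=aZ+sZ'$, where $Z'\sim\gamma$ is independent of everything else. If $(Z,Y)$ satisfies (A1), then so does $(Z_a,Y)$. Put $\psi_a(z)=\EE\psi(az+sZ')$. As $Q$ is a Hermite polynomial of degree three,
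\beq\label{eq:OU}
\nabla\psi_a(z)=a\,\EE\nabla\psi(az+sZ'),\qquad\EE[Q(Z)\psi_a(Z)]=a^3\,\EE[Q(Z)\psi(Z)].
\eeq

\begin{proposition}\label{pro:bulk}
Suppose that $\EE|X|^3<\infty$ and that $(Y_n)$ is bounded in $L^p$. Then $\liminf\|Y_n\|_p\geq\kappa_p$. If $p>1$, we even have $\liminf\|Y_n1_{E_n^c}\|_p\geq\kappa_p$ for any events $E_n$ with $\PP(E_n)\to0$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which the lower limit is a limit and $(Z,Y_n)$ converges in law to some $(Z,Y)$. We have $Y_n\equiv nx_0-Z/h$ modulo $G$. Hence, for $\omega\in\RR^d$ and $t\in\Lambda^*\setminus\{0\}$,
\[
|\EE e^{i\omega\cdot Z+it\cdot Y_n}|=e^{-|\omega-t/h|^2/2}\to0 .
\]
So $\EE e^{i\omega\cdot Z+it\cdot Y}=0$, which is (A1). Let $Z_n=Z+\sigma hY_n$, with $\sigma$ independent and uniform on $[0,1]$. Then $(Z_n,Y_n)$ also converges in law to $(Z,Y)$. By Lemma~\ref{lem:weak}, for $\psi\in C_c^\infty(\RR^d)$,
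\beq\label{eq:flux}
\EE[Y_n\cdot\nabla\psi(Z_n)]=h^{-1}\EE[\psi(S_n)-\psi(Z)]\to\EE[Q(Z)\psi(Z)].
\eeq
If $p>1$, the $Y_n$ are uniformly integrable and (A2) follows. Since $Y_n1_{E_n^c}$ converges in law to $Y$, Fatou's lemma concludes.

Let $p=1$ and $c=\lim\EE|Y_n|$. Along a further subsequence, the bounded functionals $w\mapsto\EE[Y_n\cdot w(Z_n)]-\EE[Y\cdot w(Z)]$ on $C_0(\RR^d;\RR^d)$ converge weakly-$*$ to a finite vector measure $J$. For continuous $\chi:\RR^d\to[0,1]$ with compact support, $\EE[\chi(Y_n)Y_n\cdot w(Z_n)]$ tends to $\EE[\chi(Y)Y\cdot w(Z)]$. The total variation of $J$ is therefore at most $c-\EE[\chi(Y)|Y|]+\EE[(1-\chi(Y))|Y|]$. Letting $\chi$ increase to $1$, it is at most $c-\EE|Y|$. By (\ref{eq:flux}) and a cut-off,
\[
\EE[Y\cdot\nabla\psi(Z)]+\int\nabla\psi\cdot dJ=\EE[Q(Z)\psi(Z)]
\]
for smooth $\psi$ with bounded gradient. Let $w(x)=\varphi(x)^{-1}\int\varphi_s(x-az)\,J(dz)$, so that $\EE|w(Z_a)|\leq c-\EE|Y|$. Applying the last identity to $\psi_a$ and using (\ref{eq:OU}), we get
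\[
\EE[(Y+w(Z_a))\cdot\nabla\psi(Z_a)]=a^2\,\EE[Q(Z)\psi(Z)].
\]
Hence $(Z_a,\,Y+w(Z_a)+s^2v(Z_a))$ is admissible, and $\kappa_1\leq c+s^2\|v(Z)\|_1$. It remains to let $a\to1$.
\end{proof}

The next bound needs no moment beyond the second.

\begin{proposition}\label{pro:jump}
Let $p>1$, $\lambda'>\lambda>\sqrt p$ and $E_n=\{|S_n|>\lambda\sqrt{\log n}\}$. For any couplings,
\[
\|Y_n1_{E_n}\|_p\geq(1-o(1))\,\Theta_n(\lambda')^{1/p}-o(1).
\]
\end{proposition}

\begin{proof}
Let $r=\lambda\sqrt{\log n}$ and $A=(\lambda'-\lambda)\sqrt{\log n}$. We have
\[
(|S_n|-r)_+\leq h|Y_n|1_{E_n}+(|Z|-r)_+,
\]
and the last term has $L^p$ norm $o(h)$ by (\ref{eq:gausstail}). Let $B_i$ be the event that $|S_n-hX_i|\leq A$ and $h|X_j|\leq r+A$ for all $j\neq i$. It is independent of $X_i$, and $\PP(B_i)\geq1-2d/A^2$ by Chebyshev's inequality. The events $B_i\cap\{h|X_i|>r+A\}$ are disjoint, and on the $i$-th one $|S_n|-r\geq h|X_i|-r-A$. Therefore
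\[
\EE[(|S_n|-r)_+^p]\geq(1-2d/A^2)\,h^p\,\Theta_n(\lambda').\qedhere
\]
\end{proof}

\section{Bounding \texorpdfstring{$W_p(\mu_n,\gamma)$}{Wp} from above}

Until the last subsection, we assume either that $p=1$ and $\EE|X|^3<\infty$, or that $p>1$ and (\ref{eq:T}) holds. We treat three scales separately: the scale $h$ of the cells of $\Gamma_n$, the Gaussian bulk, and the large jumps. The first two are matched through the following notion.

Let $r_n=2\sqrt{p\log n}$, and note that $e^{Cr_n}=n^{o(1)}$. Let $u$ be a continuous function of polynomial growth. We say that probability measures $\alpha_n=f_nm_n$ on $\Gamma_n$ have \emph{profile} $u$ if
\begin{itemize}
\item[(P1)] $f_n(x)=\varphi(x)\big(1+hu(x)+o(h)e^{2|x|}\big)$ for $x\in\Gamma_n$ with $|x|\leq r_n$;
\item[(P2)] $\int_{|x|>r_n}|x|^p\,d\alpha_n=o(h^p)$.
\end{itemize}
For $p>1$ we set $N(u)=\|u(Z)\|_p$. For $p=1$ we let $N(u)$ be the supremum of $\EE[u(Z)\psi(Z)]$ over $1$-Lipschitz $\psi$ with $\psi(0)=0$. By approximation, it is enough to consider smooth bounded $\psi$.

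\begin{proposition}\label{pro:compare}
Suppose that $(\alpha_n)$ and $(\alpha_n')$ have profiles $u$ and $u'$, and that $N(u-u')\leq\delta$ with $0<\delta\leq1$. Then
\[
\limsup h^{-1}W_p(\alpha_n,\alpha_n')\leq C\delta^{1/(2p)},
\]
where $C$ depends only on $p$, $d$ and $\cell$.
\end{proposition}

\begin{proof}
Let $B_n=\{x\in\RR^d:|[x]|\leq r_n\}$. Suppose first that $p=1$, and let $F=(u-u')\varphi$. Uniformly over $1$-Lipschitz $\psi$ with $\psi(0)=0$,
\[
h^{-1}\int\psi\,d(\alpha_n-\alpha_n')=\int_{B_n}\psi([x])F([x])\,dx+o(1)=\int\psi F\,dx+o(1).
\]
The first equality comes from (P1) and (P2). The second follows by dominated convergence, since the two integrands differ by at most $Ch|F([x])|+|x|\,|F([x])1_{B_n}(x)-F(x)|$. Kantorovich duality concludes.

Now let $p>1$. Put $F_n(x)=f_n([x])/\varphi(x)$, so that $\bar\alpha_n=F_n\gamma$ is a probability measure on $\RR^d$ whose image under $[\cdot]$ is $\alpha_n$. Let
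\[
\tilde F_n=1+(F_n-1)1_{B_n}-c_n,\qquad c_n=\bar\alpha_n(B_n)-\gamma(B_n).
\]
By (P2) and (\ref{eq:gausstail}), $c_n=o(h^p)$ and $\int|x|^p|F_n-\tilde F_n|\,d\gamma=o(h^p)$. By (P1), and because $\varphi([x])/\varphi(x)=1+O(hr_n)$ on $B_n$, the function $\tilde F_n$ tends to $1$ uniformly. It is thus a probability density with respect to $\gamma$, and Lemma~\ref{lem:TV} gives $W_p(\bar\alpha_n,\tilde F_n\gamma)=o(h)$. Define $\bar\alpha_n'$ and $\tilde F_n'$ in the same way. By (P1), $h^{-1}(\tilde F_n-\tilde F_n')$ tends to $u-u'$ pointwise and is dominated by $Ce^{2|x|}$. Lemma~\ref{lem:linear} therefore gives
\[
\limsup h^{-1}W_p(\bar\alpha_n,\bar\alpha_n')\leq C\delta .
\]

If $G=\RR^d$ we are done. Otherwise, let $(A,A')$ be an optimal coupling of $\bar\alpha_n$ and $\bar\alpha_n'$. Then $([A],[A'])$ couples $\alpha_n$ and $\alpha_n'$, and $R=(A-[A])/h$ is uniform on $\cell$. Let $\mathcal B$ be the event that $|A-A'|>h\sqrt\delta$ or that $R$ is within $\sqrt\delta$ of the boundary of $\cell$ in $V^\perp$. Markov's inequality gives $\limsup\PP(\mathcal B)\leq C\delta^{p/2}+C\sqrt\delta\leq C\sqrt\delta$. Outside $\mathcal B$, the vector $[A]-[A']$ is the orthogonal projection of $A-A'$ on $V$. Hence
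\[
|[A]-[A']|\leq|A-A'|+Ch1_{\mathcal B},
\]
and the result follows by taking $L^p$ norms.
\end{proof}

\subsection{Small scales}

We first turn a nearly optimal admissible pair into a transport plan from $\gamma$ to a measure on $\Gamma_n$.

\begin{proposition}\label{pro:small}
For every $\delta>0$, there are probability measures $\alpha_n$ on $\Gamma_n$ with a profile $u$ such that $N(u-Q)\leq\delta$ and $\limsup h^{-1}W_p(\alpha_n,\gamma)\leq\kappa_p+\delta$.
\end{proposition}

\begin{proof}
Take an admissible pair $(Z,Y^0)$ with $\|Y^0\|_p\leq\kappa_p+\delta/2$, and fix $a$ so close to $1$ that $s^2N(Q)\leq\delta/2$. For $K>0$, let
\[
Y=Y^01_{|Y^0|\leq K}+\{Y^0\}1_{|Y^0|>K}.
\]
This vector is bounded, satisfies (A1), and tends to $Y^0$ in $L^p$ as $K\to\infty$. We use the following version of conditional expectations:
\[
\EE[F(Y,Z')\mid Z_a=x]=\varphi(x)^{-1}\,\EE\big[F\big(Y,(x-aZ)/s\big)\,\varphi_s(x-aZ)\big].
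\]
Let $u(x)=s^{-1}\EE[Y\cdot Z'\mid Z_a=x]$, which is continuous. Given $Z_a=x$, the vector $Z'$ is Gaussian with mean $sx$ and covariance $a^2I_d$, so $u$ has at most linear growth.

Let $\psi$ be smooth and bounded with bounded gradient. Integration by parts in $Z'$, together with (A2) and (\ref{eq:OU}), gives
\[
s^{-1}\EE[Y^0\cdot Z'\,\psi(Z_a)]=\EE[Y^0\cdot\nabla\psi(Z_a)]=a^2\,\EE[Q(Z)\psi(Z)].
\]
Consequently,
\begin{align*}
(u-a^2Q)(Z_a)&=s^{-1}\EE[(Y-Y^0)\cdot Z'\mid Z_a],\\
\EE[(u-a^2Q)(Z_a)\,\psi(Z_a)]&=\EE[(Y-Y^0)\cdot\nabla\psi(Z_a)].
\end{align*}
Using the first identity if $p>1$ and the second if $p=1$, we obtain $N(u-a^2Q)\leq C\|Y-Y^0\|_p$, with $C$ independent of $K$. We fix $K$ so large that $N(u-Q)\leq\delta$ and $\|Y\|_p\leq\kappa_p+\delta$.

Define a measure $\Pi_n$ on $\Gamma_n\times\RR^d$ by
\[
\int F\,d\Pi_n=\EE\int F(x,x-hY)\,\varphi_s(x-hY-aZ)\,m_n(dx).
\]
Its second marginal is exactly $\gamma$. Indeed, for $g\geq0$, the integral $\int g(x-hy)\varphi_s(x-hy-az)\,m_n(dx)$ is $G$-periodic in $y$. By (A1), we may thus replace $-Y$ by a vector uniform on $\cell$ and independent of $Z$, and (\ref{eq:haar}) gives
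\[
\int g(x')\,\Pi_n(dx,dx')=\EE\int g(x)\varphi_s(x-aZ)\,dx=\int g\,d\gamma .
\]
In particular $\Pi_n$ is a probability measure. Let $\alpha_n$ be its first marginal. Since $\int\varphi_s([x]-w)\,dx=1+O(h)$ uniformly in $w\in\RR^d$,
\[
W_p(\alpha_n,\gamma)^p\leq\int|x-x'|^p\,d\Pi_n=h^p(1+O(h))\,\EE|Y|^p .
\]

It remains to identify the profile. The density of $\alpha_n$ is $f_n(x)=\EE\varphi_s(x-hY-aZ)$. As $Y$ is bounded, Taylor's formula gives
\begin{align*}
\frac{f_n(x)}{\varphi(x)}&=\EE\Big[\exp\Big(\frac{h\,Y\cdot Z'}{s}-\frac{h^2|Y|^2}{2s^2}\Big)\,\Big|\,Z_a=x\Big]\\
&=1+hu(x)+O\big(h^2(1+|x|)^2e^{Ch|x|}\big),
\end{align*}
which implies (P1). Finally, $|x-x'|\leq Ch$ holds $\Pi_n$-almost surely, so (P2) follows from (\ref{eq:gausstail}).
\end{proof}

\subsection{Medium scales}

We now show that the sum has profile $Q$ once its large jumps are removed and it is slightly smoothed along $V$. If $p=1$, let $b_n=\sqrt n$. If $p>1$, let
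\[
\theta=\min\Big(1,\frac{p-1}2\Big),\qquad b_n=\frac{\theta}{28\sqrt p}\sqrt{n\log n},
\]
and note that $\EE|X|^{3+\theta}<\infty$ by (\ref{eq:T}). Let $\tilde X,\tilde X_1,\dots,\tilde X_n$ be independent, with the law of $X$ conditioned on $|X|\leq b_n$. Let $\tilde\mu_n$ be the law of $\tilde S_n=h\sum_i\tilde X_i$, which is carried by $\Gamma_n$.

\begin{proposition}\label{pro:medium}
For every $\delta>0$, there is a $V$-valued random vector $\xi$ with $\|\xi\|_p\leq\delta$, independent of $\tilde S_n$ and with a law not depending on $n$, such that the laws of $\tilde S_n+h\xi$ have profile $Q$.
\end{proposition}

\begin{proof}
We take $\xi$ symmetric, with all moments finite, and with a characteristic function whose restriction to $V$ has compact support. A density on $V$ proportional to the square of the Fourier transform of a real even function of $C_c^\infty(V)$ has these properties, and rescaling gives $\|\xi\|_p\leq\delta$. If $V=\{0\}$, we take $\xi=0$.

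\emph{Step 1: the Laplace transform.} Let $\Phi_n(z)=\EE e^{z\cdot\tilde S_n}$. We claim that, for $z\in\mathbb C^d$ with $|z|\leq7\sqrt{p\log n}$,
\beq\label{eq:laplace}
\Phi_n(z)=e^{z\cdot z/2}\Big(1+\frac h6\langle M,z^{\otimes3}\rangle+o(h)e^{2|z|}\Big).
\eeq
Since $b_n\geq\sqrt n$ and $\EE|X|^3<\infty$, we have
\[
\EE\tilde X=o(h^2),\qquad\EE\tilde X^{\otimes2}=I_d+o(h),\qquad\EE\tilde X^{\otimes3}=M+o(1).
\]
The remainder in the third-order Taylor expansion of $n\EE e^{hz\cdot\tilde X}$ is at most $h^2|z|^4e^{hb_n|z|}\EE|\tilde X|^4$. If $p=1$, then $hb_n=1$, and $h\EE|\tilde X|^4\to0$ by dominated convergence. If $p>1$, then $e^{hb_n|z|}\leq n^{\theta/4}$ and $h\EE|\tilde X|^4\leq Chb_n^{1-\theta}\leq n^{-\theta/2+o(1)}$. In both cases,
\[
n\big(\EE e^{hz\cdot\tilde X}-1\big)=\frac{z\cdot z}2+\frac h6\langle M,z^{\otimes3}\rangle+o(h)e^{2|z|}.
\]
The right-hand side is $O(\log n)$, so it differs from $n\log\EE e^{hz\cdot\tilde X}$ by $O(h^2\log^2n)$. Its last two terms are at most $n^{-1/2+o(1)}$ in modulus. Exponentiating gives (\ref{eq:laplace}), and in particular $|\Phi_n(z)|\leq2|e^{z\cdot z/2}|$ in this range.

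\emph{Step 2: Fourier inversion.} Let $D$ be the sum of a closed ball of $V$ centered at $0$, containing the support of the characteristic function of $\xi$, and of a closed fundamental parallelepiped of $\Lambda^*$ centered at $0$. This is a compact neighbourhood of $0$ in $\RR^d$ which meets $\Lambda^*$ only at $0$. By Fourier inversion on $V$ and on $\Lambda$, the density of $\tilde S_n+h\xi$ with respect to $m_n$ is
\[
f_n(x)=(2\pi)^{-d}\int_{D/h}e^{-it\cdot x}\,\Phi_n(it)\,\EE[e^{iht\cdot\xi}]\,dt,\qquad x\in\Gamma_n .
\]
The covariance of $\tilde X$ tends to $I_d$ and its third moments are bounded. Hence $|\EE e^{it\cdot\tilde X}|\leq e^{-|t|^2/4}$ on a fixed open ball around $0$. On the rest of $D$ we have $|\EE e^{it\cdot\tilde X}|\leq e^{-c}$ for some $c>0$, because $\EE e^{it\cdot\tilde X}$ converges uniformly to $\EE e^{it\cdot X}$, which has modulus one only on $\Lambda^*$. Thus $|\Phi_n(it)|\leq e^{-|t|^2/4}+e^{-cn}$ on $D/h$. With $T=4\sqrt{p\log n}$, it follows that
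\beq\label{eq:fn}
f_n(x)=\EE\,q_n(x-h\xi)+O(n^{-3p}),\qquad q_n(x)=(2\pi)^{-d}\int_{|t|\leq T}e^{-it\cdot x}\Phi_n(it)\,dt,
\eeq
and that $|q_n|\leq C$ on $\RR^d$. For $|x|\leq r_n+1$ we have $\varphi(x)\geq n^{-2p-o(1)}$, and so $n^{-3p}=o(h)\varphi(x)$.

\emph{Step 3: shifting the contour.} Fix $x\in\RR^d$ with $|x|\leq r_n+1$, and consider the entire function $F(z)=e^{-z\cdot x}\Phi_n(z)$. By the Cauchy--Riemann equations and the divergence theorem,
\[
\frac d{d\sigma}\int_{|t|\leq T}F(\sigma x+it)\,dt=-i\int_{|t|=T}F(\sigma x+it)\,\frac{x\cdot t}T\,dS(t).
\]
For $0\leq\sigma\leq1$ and $|t|\leq T$, the point $\sigma x+it$ lies in the range of Step 1. On $|t|=T$ this gives
\[
|F(\sigma x+it)|\leq2e^{(\sigma^2/2-\sigma)|x|^2-T^2/2}\leq2n^{-8p}.
\]
We may therefore replace $it$ by $x+it$ in the definition of $q_n(x)$, at a cost $O(n^{-3p})$. For $z=x+it$ we have $(2\pi)^{-d}e^{z\cdot z/2-z\cdot x}=\varphi(x)\varphi(t)$. By (\ref{eq:laplace}) and the identity $\EE[(x+iZ)^{\otimes3}]=H_3(x)$, we obtain
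\beq\label{eq:qn}
q_n(x)=\varphi(x)\big(1+hQ(x)+o(h)e^{2|x|}\big),\qquad|x|\leq r_n+1 .
\eeq

\emph{Step 4: the profile.} Let $|x|\leq r_n$. The event $|\xi|>n^{1/8}$ has probability $O(n^{-k})$ for every $k$, so its contribution to (\ref{eq:fn}) is negligible. On its complement, $h|\xi|(1+|x|)$ tends to $0$ uniformly, and (\ref{eq:qn}) gives
\[
\frac{q_n(x-h\xi)}{\varphi(x)}=1+h\,x\cdot\xi+hQ(x)+O\big(h^2(1+|\xi|)^2(1+|x|)^4\big)+o(h)e^{2|x|}.
\]
The term $x\cdot\xi$ averages to zero by symmetry, and (P1) follows.

For (P2), average the bound $\Phi_n(z)\leq2e^{r_n^2/2}$ over the real sphere $|z|=r_n$. For any $y$, a fixed proportion of this sphere satisfies $z\cdot y\geq\frac34r_n|y|$, so $\EE e^{3r_n|\tilde S_n|/4}\leq Ce^{r_n^2/2}$. Hence
\[
\EE\big[(1+|\tilde S_n|)^p1_{|\tilde S_n|>r_n-1}\big]\leq Cr_n^p\,e^{-r_n^2/4+3r_n/4}=n^{-p+o(1)}.
\]
This gives (P2) on the event $h|\xi|\leq1$. The complementary event contributes $O(n^{-k})$ for every $k$, since $\xi$ is independent of $\tilde S_n$ and has all moments.
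\end{proof}

Combining Propositions~\ref{pro:compare}, \ref{pro:small} and \ref{pro:medium} by the triangle inequality, we find that $\limsup h^{-1}W_p(\tilde\mu_n,\gamma)\leq\kappa_p+2\delta+C\delta^{1/(2p)}$ for all $0<\delta\leq1$. Therefore
\beq\label{eq:truncated}
\limsup h^{-1}W_p(\tilde\mu_n,\gamma)\leq\kappa_p .
\eeq

\subsection{Large scales}

The large jumps carry a mass $o(h^p)$. For $p>1$, the Gaussian measure can absorb such a mass at negligible cost inside any ball of radius $\lambda\sqrt{\log n}$ with $\lambda<\sqrt p$. We only have to pay for bringing it there.

\begin{proposition}\label{pro:large}
If $p=1$, then $h^{-1}W_1(\mu_n,\gamma)\leq\kappa_1+o(1)$. If $p>1$ and $1\leq\lambda<\sqrt p$, then
\[
h^{-p}W_p(\mu_n,\gamma)^p\leq\kappa_p^p+\Theta_n(\lambda)+o(1).
\]
\end{proposition}

\begin{proof}
Let $\mathcal E=\{\max_{i\leq n}|X_i|>b_n\}$ and $\pi_n=\PP(\mathcal E)$. We have
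\beq\label{eq:pin}
\pi_n\leq n\PP(|X|>b_n)=o(h^p).
\eeq
For $p=1$ this follows from the third moment. For $p>1$, (\ref{eq:T}) bounds the middle term by $Ch^p(\log n)^{-p/2}$. By (\ref{eq:truncated}) we may assume that $\pi_n>0$. Then $\mu_n=(1-\pi_n)\tilde\mu_n+\pi_n\mu_n^*$, where $\mu_n^*$ is the law of $S_n$ given $\mathcal E$. For any decomposition $\gamma=(1-\pi_n)\gamma_n+\pi_n\beta_n$ into probability measures, mixing couplings gives
\beq\label{eq:mix}
W_p(\mu_n,\gamma)^p\leq W_p(\tilde\mu_n,\gamma_n)^p+\pi_nW_p(\mu_n^*,\beta_n)^p .
\eeq
Recall also that $S_n-hX_1$ is independent of $X_1$, and that it is bounded in $L^p$ by the Marcinkiewicz--Zygmund inequality.

If $p=1$, take $\gamma_n=\beta_n=\gamma$. The last term of (\ref{eq:mix}) is at most
\[
\EE[(|S_n|+C)1_{\mathcal E}]\leq n\EE[(h|X|+C)1_{|X|>\sqrt n}]\leq Ch\,\EE[|X|^31_{|X|>\sqrt n}]=o(h),
\]
and (\ref{eq:truncated}) concludes.

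Let $p>1$ and $r=\lambda\sqrt{\log n}$. Project $S_n$ on the ball of radius $r$ and add an independent vector uniform on the unit ball. Let $\beta_n$ be the law of the result given $\mathcal E$. Its Lebesgue density is at most $C$ and vanishes outside the ball of radius $r+1$, on which $\varphi\geq n^{-\lambda^2/2-o(1)}$. By (\ref{eq:pin}), the function $w_n=\pi_n\,d\beta_n/d\gamma$ thus satisfies
\[
\sup w_n\leq n^{(\lambda^2-p)/2+o(1)}\to0,\qquad\int w_n^p\,d\gamma\leq\pi_n(\sup w_n)^{p-1}=o(h^p).
\]
So $\gamma_n=(1-\pi_n)^{-1}(1-w_n)\gamma$ is a probability measure, and $W_p(\gamma_n,\gamma)=o(h)$ by Lemma~\ref{lem:linear}. By (\ref{eq:truncated}), the first term on the right of (\ref{eq:mix}) is at most $h^p(\kappa_p^p+o(1))$. The second is at most
\begin{align*}
\EE\big[((|S_n|-r)_++1)^p1_{\mathcal E}\big]
&\leq n\EE\big[\big((h|X_1|-r)_++|S_n-hX_1|+1\big)^p1_{|X_1|>b_n}\big]\\
&\leq\Big(h\,\Theta_n(\lambda)^{1/p}+C\big(n\PP(|X|>b_n)\big)^{1/p}\Big)^p,
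\end{align*}
by a union bound and Minkowski's inequality. This equals $h^p(\Theta_n(\lambda)+o(1))$, by (\ref{eq:pin}) and because $\Theta_n(\lambda)$ is bounded (Lemma~\ref{lem:tail}).
\end{proof}

\subsection{Combining scales}

We can now prove Theorem~\ref{thm:main}. We choose optimal couplings, so that $\|Y_n\|_p=h^{-1}W_p(\mu_n,\gamma)$. Part (i) follows from Propositions~\ref{pro:large} and \ref{pro:bulk}.

Let $p>1$. If $\|Y_n\|_p$ is bounded, then so is $\Theta_n(2\sqrt p)$ by Proposition~\ref{pro:jump}, and Lemma~\ref{lem:tail} gives (\ref{eq:T}). Conversely, assume (\ref{eq:T}). Then $\|Y_n\|_p$ is bounded by Proposition~\ref{pro:large} and Lemma~\ref{lem:tail}. The events $E_n$ of Proposition~\ref{pro:jump} satisfy $\PP(E_n)\to0$ by Chebyshev's inequality. Splitting $\EE|Y_n|^p$ along $E_n$ and its complement, Propositions~\ref{pro:bulk}, \ref{pro:jump} and \ref{pro:large} give
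\[
\kappa_p^p+\Theta_n(\lambda')-o(1)\leq n^{p/2}W_p(\mu_n,\gamma)^p\leq\kappa_p^p+\Theta_n(\lambda)+o(1)
\]
whenever $1\leq\lambda<\sqrt p<\lambda'$. By Lemma~\ref{lem:tail}, the functions $\Theta_n$ are Lipschitz on $[1,\infty)$ uniformly in $n$. Letting $\lambda$ and $\lambda'$ tend to $\sqrt p$ yields (\ref{eq:main}). The last assertion of the theorem follows from (\ref{eq:main}) and the same lemma. \qed

\section{Technical lemmas}

The first lemma is standard, see Theorem 6.15 of \cite{Villani}. It is proved by leaving the common mass in place and coupling the remainders independently.

\begin{lemma}\label{lem:TV}
For probability measures $\alpha,\alpha'$ on $\RR^d$ and $p\geq1$,
\[
W_p(\alpha,\alpha')^p\leq2^{p-1}\int|x|^p\,d|\alpha-\alpha'| .
\]
\end{lemma}

The second is a variant of the bounds in \cite{Ledoux,Peyre}. We prove it with the diffusion interpolation of \cite{OV,LNP}, which is also the starting point of \cite{Bonis24}.

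\begin{lemma}\label{lem:linear}
Let $p>1$, and let $F,F'$ be probability densities with respect to $\gamma$ such that $|F-1|\leq1/8$ and $|F'-1|\leq1/8$. Then
\[
W_p(F\gamma,F'\gamma)\leq C\|F-F'\|_{L^p(\gamma)},
\]
where $C$ depends only on $p$ and $d$.
\end{lemma}

\begin{proof}
Let $w=2(F-F')$, so that $|w|\leq1/2$ and $\int w\,d\gamma=0$. Removing the nonnegative measure $(F'-\frac12)\gamma$ from $F\gamma$ and from $F'\gamma$ leaves $\frac12(1+w)\gamma$ and $\frac12\gamma$. It is therefore enough to bound $W_p((1+w)\gamma,\gamma)$.

Let $P_tw(x)=\EE\,w(e^{-t}x+\sqrt{1-e^{-2t}}Z)$. The measures $\nu_t=(1+P_tw)\gamma$ solve the continuity equation with velocity $-\nabla\log(1+P_tw)$. This field is bounded and Lipschitz, locally uniformly in $t>0$, so its flow transports these measures onto one another. Moreover, $\nu_t$ converges weakly to $(1+w)\gamma$ as $t\to0$ and to $\gamma$ as $t\to\infty$. By Minkowski's inequality and the lower semicontinuity of $W_p$,
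\[
W_p((1+w)\gamma,\gamma)\leq\int_0^\infty\|\nabla\log(1+P_tw)\|_{L^p(\nu_t)}\,dt\leq2\int_0^\infty\|\nabla P_tw\|_{L^p(\gamma)}\,dt .
\]
Finally, $\nabla P_tw(x)=(e^{2t}-1)^{-1/2}\,\EE[Z\,w(e^{-t}x+\sqrt{1-e^{-2t}}Z)]$. By H\"older's inequality, the last integrand is at most $(e^{2t}-1)^{-1/2}\|Z\|_{p/(p-1)}\|w\|_{L^p(\gamma)}$, which is integrable in $t$.
\end{proof}

\begin{lemma}\label{lem:weak}
If $\EE|X|^3<\infty$ and $\psi\in C_c^\infty(\RR^d)$, then
\[
h^{-1}\EE[\psi(S_n)-\psi(Z)]\to\EE[Q(Z)\psi(Z)].
\]
\end{lemma}

\begin{proof}
We have $|\EE e^{it\cdot X}-e^{-|t|^2/2}|\leq C|t|^3$ for all $t$. By telescoping, $h^{-1}(\EE e^{it\cdot S_n}-e^{-|t|^2/2})$ is bounded by $C|t|^3$. It converges pointwise to $\frac16\langle M,(it)^{\otimes3}\rangle e^{-|t|^2/2}=\EE[Q(Z)e^{it\cdot Z}]$. We integrate against the Fourier transform of $\psi$ and apply dominated convergence.
\end{proof}

\begin{lemma}\label{lem:tail}
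Let $p>1$ and $\lambda>0$. The sequence $\Theta_n(\lambda)$ is bounded if and only if (\ref{eq:T}) holds. It tends to $0$ if and only if (\ref{eq:T}) holds with $o$ in place of $O$. Under (\ref{eq:T}), the functions $\Theta_n$, $n\geq2$, are Lipschitz on $[1,\infty)$ with a common constant.
\end{lemma}

\begin{proof}
Let $t_n=\sqrt{n\log n}$, so that $n$ is of order $t_n^2/\log t_n$ and $t_{n+1}/t_n\to1$. We have
\[
n(\lambda t_n)^p\,\PP(|X|>2\lambda t_n)\leq\Theta_n(\lambda)\leq n\EE[|X|^p1_{|X|>\lambda t_n}].
\]
The first inequality and the monotonicity of $t\mapsto\PP(|X|>t)$ give both ``only if'' statements. Integrating (\ref{eq:T}) gives $\EE[|X|^p1_{|X|>t}]=O(t^{-2}\log t)$, and similarly with $o$. The second inequality then gives both ``if'' statements. Finally, for $\lambda\geq1$,
\[
|\Theta_n'(\lambda)|=pnt_n\,\EE[(|X|-\lambda t_n)_+^{p-1}]\leq pn\,\EE[|X|^p1_{|X|>t_n}]\leq C.\qedhere
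\]
\end{proof}

\begin{lemma}\label{lem:rank}
If $v_j\,\partial_i|v|^2=v_i\,\partial_j|v|^2$ on $\RR^d$ for all $i,j$, then $M=c\,e^{\otimes3}$ for some $c\in\RR$ and some unit vector $e$.
\end{lemma}

\begin{proof}
We may assume that $M\neq0$. Let $f(x)=\langle M,x^{\otimes3}\rangle$ and $g=|\nabla f|^2$, which are non-zero homogeneous polynomials of degrees $3$ and $4$. The quadratic part of $v$ is $\nabla f/18$, so the terms of degree five in the hypothesis give $\partial_jf\,\partial_ig=\partial_if\,\partial_jg$. Multiplying by $x_i$ and summing over $i$, Euler's identity yields $4g\nabla f=3f\nabla g$. Thus $g^3/f^4$ is constant on any ball where $f$ does not vanish, and $g^3=kf^4$ as polynomials for some $k\neq0$. By unique factorization, every irreducible factor of $f$ has a multiplicity divisible by $3$. As $f$ is a homogeneous cubic, $f(x)=c\,(e\cdot x)^3$. Since $M$ is symmetric, $M=c\,e^{\otimes3}$.
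\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} R.~N. Bhattacharya and R.~Ranga Rao, \emph{Normal approximation and asymptotic expansions}, Wiley, New York, 1976.

\bibitem{Bobkov} S.~G. Bobkov, \emph{Berry--Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances}, Probab. Theory Related Fields \textbf{170} (2018), 229--262.

\bibitem{Bonis20} T.~Bonis, \emph{Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem}, Probab. Theory Related Fields \textbf{178} (2020), 827--860.

\bibitem{Bonis24} T.~Bonis, \emph{Improved rates of convergence for the multivariate Central Limit Theorem in Wasserstein distance}, Electron. J. Probab. \textbf{29} (2024); arXiv:2305.14248.

\bibitem{Davie} A.~M. Davie, \emph{Polynomial perturbations of normal distributions}, preprint, University of Edinburgh, 2017.

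\bibitem{DMR} J.~Dedecker, F.~Merlev\`ede and E.~Rio, \emph{Normal approximation for partial sums: general convex costs}, arXiv:2603.01909, 2026.

\bibitem{Esseen} C.-G. Esseen, \emph{On mean central limit theorems}, Kungl. Tekn. H\"ogsk. Handl. Stockholm \textbf{121} (1958).

\bibitem{FSWW} X.~Fang, Z.-Y. Su, J.~Wang and X.~Wang, \emph{Sharp fourth-moment Wasserstein CLT bounds}, arXiv:2610.35354, 2026.

\bibitem{Ledoux} M.~Ledoux, \emph{On optimal matching of Gaussian samples}, Zap. Nauchn. Sem. POMI \textbf{457} (2017), 226--264.

\bibitem{LNP} M.~Ledoux, I.~Nourdin and G.~Peccati, \emph{Stein's method, logarithmic Sobolev and transport inequalities}, Geom. Funct. Anal. \textbf{25} (2015), 256--306.

\bibitem{Nagaev} S.~V. Nagaev, \emph{Large deviations of sums of independent random variables}, Ann. Probab. \textbf{7} (1979), 745--789.

\bibitem{OV} F.~Otto and C.~Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. \textbf{173} (2000), 361--400.

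\bibitem{Peyre} R.~Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM Control Optim. Calc. Var. \textbf{24} (2018), 1489--1501.

\bibitem{Richter} W.~Richter, \emph{Local limit theorems for large deviations}, Theory Probab. Appl. \textbf{2} (1957), 206--220.

\bibitem{Rio1} E.~Rio, \emph{Upper bounds for minimal distances in the central limit theorem}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 802--817.

\bibitem{Rio2} E.~Rio, \emph{Asymptotic constants for minimal distance in the central limit theorem}, Electron. Commun. Probab. \textbf{16} (2011), 96--103.

\bibitem{Villani} C.~Villani, \emph{Optimal transport: old and new}, Springer, Berlin, 2009.

\bibitem{Zhai} A.~Zhai, \emph{A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate}, Probab. Theory Related Fields \textbf{170} (2018), 821--845.

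\bibitem{Zhang} X.~Zhang, \emph{A multi-dimensional central limit bound and its application to the Euler approximation for L\'evy-SDEs}, ESAIM Probab. Stat. \textbf{23} (2019), 112--135.

\end{thebibliography}

\end{document}
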